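# Additive Approximations of the Core under Matroid and Budget Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the selection of indivisible public goods by voters with additive utilities. The core may be empty in this model, so Fain, Munagala, and Shah (EC 2018) introduced the $(0,\alpha)$-core, where deviating voters must gain $\alpha$ times the value of their best candidate. For matroid constraints they achieved $\alpha=2$, ruled out $\alpha<1$, and asked whether $\alpha=1$ is always possible. We prove that it is. We then allow $K$ arbitrary budget constraints on top of the matroid, and show that $\alpha=(1+\sqrt K)^2$ suffices. Without the matroid, the bound improves to $K+O(\log K)$. No $\alpha<K$ can be guaranteed, so both bounds are asymptotically tight, including the leading constant. All three guarantees can be attained in polynomial time up to an additive $\varepsilon$. In our proofs, voters pay for candidates according to their utilities, and the payments are governed by a harmonic score.

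## 1 Introduction

We work in the model of indivisible public goods of Fain, Munagala, and Shah [8]. Voters have additive utilities over candidates, and one feasible set of candidates must be chosen for all of them. *Matroid constraints* cover committee elections, committees with seats reserved for disjoint categories, and public decisions on several issues [7]. *Budget constraints* cover participatory budgeting, where a project may consume money, land, and staff at once.

The core requires that no group of voters prefers another feasible outcome, once its utilities are scaled by its share of the population. This cannot always be achieved. The $(\delta,\alpha)$-core therefore permits a multiplicative error of $1+\delta$ and an additive error of $\alpha$ candidates.

For matroids, Fain et al. [8] proved that the $(0,2)$-core is nonempty and that the $(0,1-\varepsilon)$-core can be empty. They left the existence of $(0,1)$-core outcomes as an open question. For $K$ budgets, their theorem needs $\delta>0$ and assumes that each budget is $\omega(\log K/\delta^2)$ times larger than any single cost. Its additive error is $\delta^{-4}$ times a logarithmic function of the instance.

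Much of the later work concerns a different notion, in which a group scales the budget instead of its utilities. For that notion, Becker, Greger, and Peters [4] proved that the core of approval committee elections is nonempty. Skowron [14] extended their method to the core up-to-one for additive utilities and one budget. For richer constraints, Mavrov, Munagala, and Shen [11] gave multiplicative approximations of the restrained core, and Skowron [13] studied proportionality in the tradition of justified representation. These results do not decide the matroid question.

*We answer the question of Fain et al. affirmatively, and we determine the optimal additive error for $K$ budgets up to lower-order terms.* The following bounds hold with $\delta=0$ and with no assumption on the costs.

| Constraints | Always achievable | Not always achievable |
|---|---|---|
| a matroid | $\alpha=1$ | $\alpha<1$ [8] |
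| a matroid and $K\geq1$ budgets | $\alpha=(1+\sqrt K)^2$ | $\alpha<K$ |
| $K\geq1$ budgets | $\alpha=K+4+2\ln(1+K/2)$ | $\alpha<K$ |

To our knowledge, no bound depending only on $K$ was known for two or more arbitrary budgets.

We phrase our proofs in terms of the payment-based view of proportionality developed by Skowron [15] for additive utilities. There, voters with equal endowments pay for candidates in proportion to their utilities, and the resulting conditions are related to the marginal scores of Proportional Approval Voting (PAV). A matroid provides no costs to be shared, so we let the payments determine the prices. We then look for an outcome that the voters can afford and that is the most expensive feasible set at these prices. With several budgets, we additionally let a voter's payment-per-utility ratio grow with the fraction of the candidate already bought. This forces the best fractional outcome to be almost integral.

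## 2 Preliminaries

An *election* consists of a set $C$ of $m$ candidates, a set $V=\{v_1,\dots,v_n\}$ of voters, and a family of *feasible* subsets of $C$. Voter $v_i$ has utility $u_i(c)\in[0,1]$ for candidate $c$, and $u_i(W)=\sum_{c\in W}u_i(c)$. In [8], each voter's largest utility is normalized to one. We only use the upper bound.

For $x\in\mathbb R^C$ and $X\subseteq C$, we write $u_i(x)=\sum_c u_i(c)x_c$ and $x(X)=\sum_{c\in X}x_c$.

### 2.1 Matroids and Budgets

We are given a matroid on $C$ with rank function $\operatorname{rk}$, which algorithms access through an independence oracle. We are also given $K\ge0$ budgets $b_1,\dots,b_K\ge0$ with nonnegative additive cost functions $\operatorname{cost}_1,\dots,\operatorname{cost}_K$. A set $W$ is feasible if it is independent and $\operatorname{cost}_j(W)\le b_j$ for every $j$. The matroid is *free* if all sets are independent.

We use the exchange theorem of Brualdi [5]: for any two bases $W$ and $T$, there is a bijection $f\colon W\setminus T\to T\setminus W$ such that $W-d+f(d)$ is a basis for every $d\in W\setminus T$.

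### 2.2 The Approximate Core

**Definition 1 (Approximate Core [8]).** A feasible outcome $W$ is in the *$(\delta,\alpha)$-core* if there is no nonempty group $S\subseteq V$ and feasible set $T$ such that
$$\frac{|S|}{n}\,u_i(T)\ge(1+\delta)\,u_i(W)+\alpha\qquad\text{for all }v_i\in S,$$
with at least one inequality strict. ⌟

For $K=0$, Fain et al. require outcomes to be bases. Our outcomes in that case will be bases.

## 3 Payment Systems without Costs

Let us give each voter one unit of money. Suppose that $v_i$ spreads it evenly over the utility she obtains from $W$ and over $\alpha$ further units of utility. She then pays $1/(u_i(W)+\alpha)$ per unit. The next definition asks her to offer at least this rate for every candidate.

**Definition 2 ($\alpha$-Payment System).** Let $\alpha>0$. An *$\alpha$-payment system* for a feasible outcome $W$ consists of payments $p_i(c)$, with *prices* $p(c)=\sum_i p_i(c)$, such that

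- **(P1)** $p_i(c)\ge u_i(c)/(u_i(W)+\alpha)$ for all $v_i\in V$ and $c\in C$;
- **(P2)** $p(T)\le n$ for every feasible set $T$. ⌟

Together, these conditions give the smoothed proportional-fairness inequality $\sum_i u_i(T)/(u_i(W)+\alpha)\le n$. The step from this inequality to the core is standard [8].

**Proposition 1.** *An outcome that admits an $\alpha$-payment system is in the $(0,\alpha)$-core.*

*Proof.* If $S$ and $T$ witness a violation, then (P1) gives
$$p(T)\ge\sum_{v_i\in S}\frac{u_i(T)}{u_i(W)+\alpha}>|S|\cdot\frac n{|S|}=n,$$
which contradicts (P2). ∎

**Remark 1.** Suppose that (P1) holds and that $p(T)\le n\bigl(1+\frac{\varepsilon}{m+\alpha}\bigr)$ for all feasible $T$. Since $u_i(W)\le m$, dividing the payments by $1+\frac{\varepsilon}{m+\alpha}$ yields an $(\alpha+\varepsilon)$-payment system.

## 4 The $(0,1)$-Core for Matroid Constraints

In this section $K=0$. The $(0,2)$-core outcomes of [8] maximize the smooth Nash welfare $\sum_i\ln(1+u_i(W))$. A sharper analysis of that rule cannot give $\alpha=1$.

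**Example 1 (Smooth Nash welfare fails the $(0,1)$-core).** Eight seats are to be filled. Six voters have utility one for the same eight candidates, and a seventh voter has utility one for eight other candidates. All other utilities are zero.

The objective is concave in the number of seats given to the seventh voter, and $9^6>2\cdot8^6$. Hence she receives no seat, although her scaled utility from deviating is $8/7>1$. ⌟

### 4.1 Proportional Payments and the Harmonic Score

Fix a basis $W$. Each voter divides her money among the elected candidates in proportion to her utilities. For unelected candidates, she offers the rate that she would pay with one more unit of utility:
$$p_i(d)=\frac{u_i(d)}{u_i(W)}\quad(d\in W),\qquad p_i(c)=\frac{u_i(c)}{u_i(W)+1}\quad(c\notin W).\tag{1}$$
We read $0/0$ as zero. These payments satisfy (P1) with $\alpha=1$, and $p(W)\le n$.

To obtain (P2), we repeatedly replace an elected candidate by a more expensive one. Prices change after each exchange, so we need a measure of progress. For real $t>-1$, let
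$$H(t)=\sum_{j\ge1}\Bigl(\frac1j-\frac1{j+t}\Bigr).$$
This function is strictly increasing and concave, $H(0)=0$, and $H(t)-H(t-1)=1/t$ for $t>0$.

The *harmonic score* of $W$ is $\operatorname{sc}_H(W)=\sum_iH(u_i(W))$. For approval utilities it is the PAV score, whose interpretation through payments appears in [4]. It also equals the weighted harmonic entropy of [14] when payments are uncapped. The next lemma adapts the exchange argument for PAV [1, 2].

**Lemma 2.** *For all $d\in W$ and $c\notin W$, we have $\operatorname{sc}_H(W-d+c)-\operatorname{sc}_H(W)\ge p(c)-p(d)$.*

*Proof.* Fix $v_i$, and let $U=u_i(W)$ and $U'=U-u_i(d)$. If $U>0$, then concavity on $[U-1,U]$ gives
$$H(U)-H(U')\le u_i(d)\bigl(H(U)-H(U-1)\bigr)=p_i(d).$$
If $U=0$, then $H(U)-H(U')=0=p_i(d)$. Next, concavity on $[U',U'+1]$ gives
$$H(U'+u_i(c))-H(U')\ge\frac{u_i(c)}{U'+1}\ge p_i(c).$$
We subtract the first bound from the second and sum over the voters. ∎

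**Theorem 3.** *Under a matroid constraint, every basis that maximizes the harmonic score is Pareto optimal and lies in the $(0,1)$-core.*

*Proof.* Let $W$ be such a basis. Pareto optimality holds because $H$ is strictly increasing.

Take any basis $T$, and let $f$ be the bijection from Brualdi's theorem. No exchange increases the score, so Lemma 2 gives $p(f(d))\le p(d)$ for every $d\in W\setminus T$. Therefore $p(T)\le p(W)\le n$. Every independent set extends to a basis, so (P2) holds, and Proposition 1 applies. ∎

The constant one is optimal [8]. We include a short example for completeness.

**Example 2 (No $\alpha<1$ can be guaranteed).** There are $k$ seats and $k+1$ voters. Each voter has utility one for her own $k$ candidates and zero for the rest. In every outcome some voter has utility zero, and her scaled utility from deviating is $k/(k+1)$. This exceeds $\alpha$ for large $k$. ⌟

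### 4.2 Computation and Verification

**Theorem 4.** *Under a matroid constraint, a basis in the $(0,1+\varepsilon)$-core can be computed in time polynomial in the input size and $1/\varepsilon$. If all utilities are multiples of $1/N$ for an integer $N$, then a basis in the $(0,1)$-core can be computed in time polynomial in the input size and $N$.*

*Proof.* Let $\eta=n\varepsilon/(m(m+1))$, and start from any basis $W$. While some basis $W-d+c$ satisfies $p(c)>p(d)+\eta$, move to it and recompute (1). The score lies in $[0,nm]$, so by Lemma 2 there are at most $m^2(m+1)/\varepsilon$ moves.

At termination, Brualdi's theorem gives $p(T)\le n+m\eta=n+\frac{n\varepsilon}{m+1}$ for all feasible $T$. Remark 1 proves the first claim.

For the second claim, take $\varepsilon=1/(2Nn^2)$. In a violation of the $(0,1)$-core, the strict inequality $|S|u_i(T)>n(u_i(W)+1)$ has a gap of at least $1/N$. The calculation in Proposition 1 then gives $p(T)\ge n+\frac1{Nn(m+1)}$, which contradicts the bound above. ∎

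One can also test in polynomial time whether a given $W$ admits an $\alpha$-payment system. It suffices to set the payments to their lower bounds in (P1) and to find the most expensive basis greedily.

## 5 The Additive Core for Several Budgets

Exchanges need not preserve budget constraints, and a larger additive error becomes unavoidable. The following construction adapts the independent-set example of [8].

**Proposition 5.** *For all $K\ge1$, $\delta\ge0$, and $0\le\alpha<K$, there is an election with $K$ budgets and a free matroid whose $(\delta,\alpha)$-core is empty.*

*Proof.* Choose $n$ with $K(n-1)/n>\alpha$ and an integer $k>\alpha n$. The candidates are $A=\{a_1,\dots,a_K\}$ together with a set $B$ of size $k$. Every budget equals $k$. In budget $j$, candidate $a_j$ costs $k$, the other members of $A$ cost nothing, and each member of $B$ costs one. Thus the feasible sets are the subsets of $A$ and the subsets of $B$.

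The first $n-1$ voters have utility one for the members of $A$, and the last voter has utility one for the members of $B$. All other utilities are zero. If $W\subseteq A$, the last voter has utility zero and deviates to $B$. If $W\subseteq B$, the other voters have utility zero and deviate to $A$. ∎

We will show that this example is essentially the worst one.

### 5.1 Payments for Fractional Outcomes

Let $K\ge1$, and consider the polytope
$$P=\{x\in\mathbb R_{\ge0}^C:\ x(X)\le\operatorname{rk}(X)\text{ for all }X\subseteq C,\ \ \operatorname{cost}_j(x)\le b_j\text{ for all }j\}.$$
It lies in $[0,1]^C$ and contains the indicator vector of every feasible set. For $x\in P$, let $F=\{c:0<x_c<1\}$, and call $\mu(x)=x(F)$ the *fractional mass* of $x$. The set $W_x=\{c:x_c=1\}$ is feasible, and
$$u_i(x)\le u_i(W_x)+\mu(x).\tag{2}$$

Maximizing $\sum_iH(u_i(x))$ over $P$ would give suitable payments, but no control over $\mu(x)$. We therefore start from Euler's formula $H(t)=\int_0^1\frac{1-(1-s)^t}{s}\,ds$ and modify it so that the score becomes convex in each single coordinate. Convexity of this kind underlies pipage rounding of multilinear extensions [6], and such extensions were applied to the core in [12]. We need an adjustable amount of it.

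Throughout Sections 5.1 and 5.2, we assume that $0<u_i(c)<1$ for all $i$ and $c$. Fix $\beta\in(0,1)$. We use two variants of one construction.

| | matroid | $g(y)$ | $\gamma=\int_0^1g$ | $w(s)$ | $\alpha_0$ |
|---|---|---|---|---|---|
| Variant A | arbitrary | $\frac1{1-\beta}$ | $\frac1{1-\beta}$ | $1$ | $\gamma$ |
| Variant B | free | $\frac1{1-\beta y}$ | $\frac1\beta\ln\frac1{1-\beta}$ | $1-\gamma s$ | $2\gamma$ |

Let $G(y)=\int_0^yg$. Since $g$ is nondecreasing, $G(y)\le\gamma y$ on $[0,1]$. For $s\in[0,1/\gamma]$ and $y\in[0,1]$, define
$$\ell_{ic}(s,y)=\frac{s\,u_i(c)}{1-s\,u_i(c)G(y)},\qquad Q_i(s,x)=\exp\Bigl(-\sum_{c\in C}\int_0^{x_c}\ell_{ic}(s,y)\,dy\Bigr).$$

**Definition 3 (Fractional Score).** The score of $x\in[0,1]^C$ is $\operatorname{sc}(x)=\sum_i\operatorname{sc}_i(x)$, where
$$\operatorname{sc}_i(x)=\int_0^{1/\gamma}w(s)\,\frac{1-Q_i(s,x)}{s}\,ds.$$
The *payments at $x$* are the partial derivatives
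$$p_i(c)=\frac{\partial\operatorname{sc}_i}{\partial x_c}=u_i(c)\int_0^{1/\gamma}\frac{w(s)\,Q_i(s,x)}{1-s\,u_i(c)G(x_c)}\,ds.\tag{3}$$
⌟

The denominator of $\ell_{ic}$ is at least $1-u_i(c)>0$, and the exponent in $Q_i$ is $s$ times a smooth function. Hence the integrand is smooth, also at $s=0$, and we may differentiate under the integral. The price vector $p$ is the gradient of $\operatorname{sc}$.

**Lemma 6.** *For every $x\in P$ and every voter $v_i$,*
$$p_i(c)\ge\frac{u_i(c)}{u_i(x)+\alpha_0}\ \text{ for all }c\in C,\qquad\text{and}\qquad\sum_{c\in C}x_c\,p_i(c)\le1.$$

*Proof.* Write $U=u_i(x)$. We use $G(y)\le\gamma y$, followed by Bernoulli's inequality $1-at\ge(1-t)^a$ for $a,t\in[0,1]$. For $s<1/\gamma$, this gives
$$\int_0^{x_c}\ell_{ic}(s,y)\,dy\le-\frac1\gamma\ln\bigl(1-\gamma s\,u_i(c)x_c\bigr)\le-\frac{u_i(c)x_c}{\gamma}\ln(1-\gamma s).$$
Summing over $c$, we obtain
$$Q_i(s,x)\ge(1-\gamma s)^{U/\gamma}.\tag{4}$$
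The denominator in (3) is at most one. Hence, in both variants,
$$p_i(c)\ge u_i(c)\int_0^{1/\gamma}w(s)(1-\gamma s)^{U/\gamma}\,ds=\frac{u_i(c)}{U+\alpha_0}.$$

We now bound the total payment. In Variant A we have $G(y)=\gamma y$, so $Q_i(s,x)=\prod_c(1-\gamma s\,u_i(c)x_c)^{1/\gamma}$. Therefore
$$\sum_cx_c\,p_i(c)=\int_0^{1/\gamma}-\frac{\partial Q_i}{\partial s}\,ds=1-Q_i(1/\gamma,x)\le1.$$

In Variant B, the denominator in (3) is at least $1-\gamma s=w(s)$. Moreover, $\ell_{ic}\ge s\,u_i(c)$ implies $Q_i\le e^{-sU}$. Therefore
$$\sum_cx_c\,p_i(c)\le\int_0^{1/\gamma}Ue^{-sU}\,ds\le1.\qquad∎$$

### 5.2 Bounding the Fractional Mass

Since $\partial\ell_{ic}/\partial y=g(y)\,\ell_{ic}^2$, the Hessian of the score at $x$ is $D-M$, where
$$M_{cd}=\sum_i\int_0^{1/\gamma}w(s)\,Q_i(s,x)\,\ell_{ic}(s,x_c)\,\ell_{id}(s,x_d)\,\frac{ds}s$$
and $D$ is diagonal with $D_{cc}=g(x_c)M_{cc}$. The matrix $M$ is positive semidefinite, and all its entries are positive.

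We show that a large fractional mass leaves more directions of positive curvature than $K$ budgets can block. The first step of the proof follows the analysis of matroid faces by Grandoni, Ravi, Singh, and Zenklusen [9]. The second is a trace calculation in the spirit of discrepancy-based rounding [3].

**Lemma 7.** *For each $x\in P$ there is a linear subspace $L_x\subseteq\mathbb R^C$ with the following properties.*

1. *For every $z\in L_x$, we have $x+\tau z\in P$ whenever $|\tau|$ is small enough.*
2. *If $\beta\mu(x)>K$, then some nonzero $z\in L_x$ satisfies*
$$z^\top(D-M)z\ge\frac{\beta\mu(x)-K}{m}\,z^\top Dz.$$

*Proof.* *Feasible directions.* Call $X\subseteq C$ tight if $x(X)=\operatorname{rk}(X)$. By submodularity of the rank, unions and intersections of tight sets are tight. Take a maximal chain $\emptyset=X_0\subsetneq\dots\subsetneq X_r$ of tight sets.

Every tight set $X$ is a union of layers $X_j\setminus X_{j-1}$. Otherwise, $X\cup X_r$ or some set $X_{j-1}\cup(X\cap X_j)$ could be added to the chain.

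Let $B_1,\dots,B_t$ be the nonempty intersections of the layers with $F$. Each layer has integral mass, so $x(B_j)$ is an integer smaller than $|B_j|$. It follows that
$$\mu(x)\le|F|-t.\tag{5}$$
We identify $\mathbb R^F$ with the vectors that vanish outside $F$, and set
$$L=\{z\in\mathbb R^F:z(B_j)=0\text{ for all }j\},\qquad L_x=\{z\in L:\operatorname{cost}_j(z)=0\text{ for all }j\}.$$
A move along $L_x$ preserves every constraint of $P$ that is tight at $x$. This proves the first property.

*Curvature.* Equip $\mathbb R^F$ with the inner product $\langle z,z'\rangle=z^\top Dz'$. For a subspace $Y$, let $\operatorname{tr}(Y)$ be the sum of $e^\top(D-M)e$ over the vectors $e$ of an orthonormal basis of $Y$. This quantity does not depend on the basis, and it is additive over orthogonal subspaces. The normalized coordinate vectors give
$$\operatorname{tr}(\mathbb R^F)=\sum_{c\in F}\Bigl(1-\frac1{g(x_c)}\Bigr).\tag{6}$$

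We claim that $\operatorname{tr}(L)\ge\beta\mu(x)$. In Variant B, no tight set meets $F$. Thus $L=\mathbb R^F$, and (6) equals $\beta\mu(x)$.

In Variant A, (6) equals $\beta|F|$. The orthogonal complement of $L$ is spanned by the $t$ vectors $D^{-1}\mathbf 1_{B_j}$, which are nonnegative and have disjoint supports. Let $e$ be one of them, normalized. The entries of $M$ are nonnegative, so
$$e^\top Me\ge\sum_cM_{cc}e_c^2=(1-\beta)\,e^\top De=1-\beta.$$
Thus each of these $t$ vectors contributes at most $\beta$ to the trace. By (5), we get $\operatorname{tr}(L)\ge\beta(|F|-t)\ge\beta\mu(x)$, which proves the claim.

Finally, $L_x$ has codimension at most $K$ in $L$. Since $M$ is positive semidefinite, any unit vector contributes at most one to the trace. Hence $\operatorname{tr}(L_x)\ge\beta\mu(x)-K$. If this number is positive, then an orthonormal basis of $L_x$ is nonempty. It has at most $m$ vectors, so one of them satisfies the second property. ∎

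### 5.3 Existence of Core Outcomes

**Theorem 8.** *Every election with a matroid constraint and $K$ budgets has an outcome in the $(0,\alpha)$-core for*
$$\alpha=(1+\sqrt K)^2.$$
*If the matroid is free, the same holds for*
$$\alpha=K+4+2\ln(1+K/2).$$

*Proof.* The case $K=0$ follows from Theorem 3, so let $K\ge1$. Assume first that all utilities lie in $(0,1)$, and let $x$ maximize $\operatorname{sc}$ over $P$.

Along a direction in which $x$ can move both ways, the second derivative cannot be positive. Lemma 7 therefore gives $\mu(x)\le K/\beta$. By (2) and Lemma 6, the payments at $x$ satisfy (P1) for the outcome $W_x$ and every $\alpha\ge\alpha_0+K/\beta$.

The polytope $P$ is convex, so first-order optimality gives $p\cdot(\mathbf 1_T-x)\le0$ for every feasible $T$. By Lemma 6,
$$p(T)\le\sum_i\sum_cx_c\,p_i(c)\le n,$$
which is (P2).

It remains to choose $\beta$. In Variant A we take $\beta=\sqrt K/(1+\sqrt K)$, so that
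$$\alpha_0+K/\beta=(1+\sqrt K)+(K+\sqrt K)=(1+\sqrt K)^2.$$
In Variant B we take $\beta=K/(K+2)$. Using $\ln(1+K/2)\le K/2$, we get
$$\alpha_0+K/\beta=2\Bigl(1+\frac2K\Bigr)\ln\Bigl(1+\frac K2\Bigr)+K+2\le K+4+2\ln\Bigl(1+\frac K2\Bigr).$$

For general utilities, take a sequence of profiles with values in $(0,1)$ that converges to the given one. There are finitely many outcomes, so some $W$ admits an $\alpha$-payment system for infinitely many of these profiles. The inequalities $\sum_iu_i(T)/(u_i(W)+\alpha)\le n$ pass to the limit. Thus $W$ admits an $\alpha$-payment system for the given profile, and Proposition 1 applies. ∎

**Remark 2.** For one budget and a free matroid, the sharper value $\alpha=1$ can be read off from the proof of Skowron [14]. That proof constructs an outcome $W$, reserves $r_i\ge1/(u_i(W)+1)$, and nonnegative personal prices $\pi_i$. For every feasible $T$, they satisfy $\sum_i\pi_i(T)\le n$ and $\pi_i(T)\ge1+r_i(u_i(T)-u_i(W)-1)$. For a deviating voter the last expression is at least $u_i(T)/(u_i(W)+1)$, so the argument of Proposition 1 applies. The new cases of Theorem 8 are those with a matroid or with several budgets.

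### 5.4 Computation for Several Budgets

The proof of Theorem 8 uses only first- and second-order conditions. Approximate versions of both can be reached by local search.

**Theorem 9.** *For either value of $\alpha$ in Theorem 8, an outcome in the $(0,\alpha+\varepsilon)$-core can be computed in time polynomial in the input size and $1/\varepsilon$.*

*Proof.* By Theorem 4 we may assume $K\ge1$. It suffices to achieve $\alpha+4\varepsilon$ for rational $\varepsilon\in(0,1)$.

*Preparation.* Move each utility to the nearest point of $[\frac{\varepsilon}{2m},1-\frac{\varepsilon}{2m}]$. The utility of any set changes by at most $\varepsilon/2$, which costs at most $\varepsilon$ in the additive error. In Variant A, take $\beta=r/(1+r)$ for a rational $r\in[\sqrt K,\sqrt K+\varepsilon]$. In both variants we then have $\alpha_0+K/\beta\le\alpha+\varepsilon$.

Now $\gamma$, $1/(1-\beta)$, and the reciprocals of the denominators in (3) are polynomially bounded. So are the derivatives, of any fixed order, of the integrand in Definition 3. This has two consequences:

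- Riemann sums approximate the gradient and the Hessian to any inverse-polynomial accuracy.
- Some polynomially bounded integer $\Lambda$ bounds, in absolute value, the score and its first three derivatives along every direction $z$ with $\|z\|_\infty\le1$.

By (4) and $\ell_{ic}\ge s\,u_i(c)$, each $D_{cc}$ is at least an inverse polynomial. Lemma 7 thus provides an inverse polynomial $\kappa\le1$ with the following property. Whenever $\mu(x)>K/\beta+\varepsilon$, some nonzero $z\in L_x$ has $z^\top(D-M)z\ge3\kappa\|z\|_2^2$. Set
$$\nu=\frac{\varepsilon}{2\lceil m+\alpha+2\rceil},\qquad\Delta=\min\Bigl(\frac{\kappa^3}{3\Lambda^2},\frac{\nu^2}{8\Lambda}\Bigr),\qquad\zeta=\frac{\Delta}{4(m+1)}.$$
We start from $x=0$. In each step we compute $\tilde p$ with $\|\tilde p-p\|_1\le\zeta$ and distinguish two cases.

*Case 1: $\mu(x)>K/\beta+\varepsilon$.* Compute a maximal chain of tight sets by submodular minimization [10], and from it a basis of $L_x$. Compute a symmetric rational matrix $R$ that approximates $D-M$ with spectral error below $\kappa$.

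The quadratic form $R-2\kappa I$ is positive at some vector of $L_x$, and symmetric Gaussian elimination finds such a rational vector $z$. Scale it so that $\|z\|_\infty=1$ and $\tilde p\cdot z\ge0$. Then $z^\top(D-M)z\ge\kappa$.

Move to $x+\tau z$, where $\tau$ is the largest value in $[0,\kappa/\Lambda]$ that keeps the point in $P$. By Taylor's theorem, the score changes by at least
$$-\zeta\tau+\frac{\kappa\tau^2}2-\frac{\Lambda\tau^3}6\ge\frac{\kappa\tau^2}3-\zeta.$$
Call the step *short* if $\tau<\kappa/\Lambda$. A short step lowers the dimension of the smallest face of $P$ containing $x$. Hence at most $m$ short steps occur in a row.

*Case 2: $\mu(x)\le K/\beta+\varepsilon$.* Find $y\in P$ maximizing $\tilde p\cdot y$. This linear program, like the one for $\tau$ above, is solvable in polynomial time [10]. If $\tilde p\cdot(y-x)\le\nu$, stop and return $W_x$. Otherwise $p\cdot(y-x)\ge\nu/2$, and we move to $x+\frac{\nu}{2\Lambda}(y-x)$. The score increases by at least $\nu^2/(8\Lambda)$.

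*Running time.* A *phase* ends with each step that is not short. We then round all coordinates down to multiples of $1/\lceil4\Lambda/\Delta\rceil$. This keeps $x$ in $P$ and loses at most $\Delta/4$. Each completed phase therefore gains at least $\Delta-(m+1)\zeta-\Delta/4=\Delta/2$, so at most $2\Lambda/\Delta$ phases are completed.

The encoding length of $z$ is bounded by a fixed polynomial, because $z$ is computed from the costs, the chain, and a matrix of fixed precision. Each step within a phase thus multiplies the common denominator of $x$ by an integer of polynomial length. Hence all numbers keep polynomial length.

*Correctness.* At termination, (2) and Lemma 6 give (P1) with parameter $\alpha+2\varepsilon$. For every feasible $T$, we have $p(T)\le p\cdot x+2\nu\le n(1+2\nu)$. By Remark 1, $W_x$ admits an $(\alpha+3\varepsilon)$-payment system for the perturbed utilities. It therefore lies in the $(0,\alpha+4\varepsilon)$-core of the original election. ∎

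## 6 Conclusion

We have shown that the $(0,1)$-core is nonempty under every matroid constraint, which closes the gap left by Fain, Munagala, and Shah. With $K$ additional budgets, the optimal additive error is $(1+o(1))K$, whatever the costs and the numbers of voters and candidates. Both results come from payments that the voters can afford and at which no feasible set costs more than their total endowment.

We have not determined the lower-order term for budgets. Our bounds leave a gap of $2\sqrt K+1$ in general and of $O(\log K)$ for a free matroid, and we know no election that requires more than $\max(1,K)$. We also leave open whether an exact $(0,1)$-core basis can be found in polynomial time when utilities are encoded in binary. Finally, it would be interesting to know whether matching constraints admit a constant additive error with no multiplicative loss.
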